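\documentclass[12pt]{article}
\usepackage{times}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Approximately Perfect Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A committee provides {\em perfect representation (PR)} if the voters can be divided equally among its members so that everyone approves her representative. S\'anchez-Fern\'andez et al.\ showed that PR is incompatible with {\em extended justified representation (EJR)}, but compatible with {\em proportional justified representation (PJR)}. We measure the extent of this conflict. Call a committee {\em $\alpha$-perfect} if its maximin support is at least $\alpha$ times the optimum; where PR is attainable, it is the case $\alpha=1$. The best guarantee known for EJR was $\alpha=\frac12$. We raise it to $\frac23$ by proving that every affordable set of candidates has a $\frac23$-perfect completion, a statement in which $\frac23$ is optimal. If the demand of EJR is lowered by one representative, the best guarantee is exactly $\frac34$. We also find the whole trade-off above this value: for $0\le\beta\le\frac14$, the average satisfaction that a $(1-\beta)$-perfect committee can guarantee to $\ell$-cohesive groups is $4\beta\ell$, up to an absolute additive constant. All our committees provide PJR. For EJR itself, the best constant remains open between $\frac23$ and $\frac34$.
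\end{abstract}

\section{Introduction}
Many collective decisions, from electing a parliament to choosing the validators of a blockchain, amount to selecting $k$ candidates on the basis of approval ballots. There are two natural ways to ask that the outcome be representative. One looks at the voters: a large group with common interests should approve many winners. The other looks at the winners: each of them should speak for an equal share of the electorate.

The first idea underlies the {\em extended justified representation (EJR)} axiom of Aziz et al.~\cite{jr}, and the second underlies the {\em perfect representation (PR)} axiom of S\'anchez-Fern\'andez et al.~\cite{pjr}. The latter authors proved that these axioms are incompatible. In response they introduced {\em proportional justified representation (PJR)}, which is implied by PR and by its fractional version FPR. They also pointed out what is lost. Under EJR, a group that deserves $\ell$ seats approves at least $\frac{\ell-1}{2}$ winners on average, whereas under PR this average may be $1$.

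It is natural to ask how close to PR we can come while giving cohesive groups what they deserve. We measure closeness by the {\em maximin support} of a committee~\cite{mms}, i.e., the number of votes that can be allocated to all of its members at once. A committee is {\em $\alpha$-perfect} if this number is at least $\alpha$ times the best possible. To our knowledge, the strongest previous result is due to Brill and Peters~\cite{completing}. They show that every {\em affordable} set of candidates (one whose members can each be given $\frac nk$ of the $n$ votes) extends to a $\frac12$-perfect committee. Hence EJR, and its strengthening EJR+, are compatible with $\alpha=\frac12$.

\subsection*{Our Contribution}
We first extend the incompatibility example of~\cite{pjr} to an upper bound for every $\alpha$, and develop two tools (Section~\ref{sec:apr}).

We then show that every affordable set extends to a $\frac23$-perfect committee, and that this fails for every larger constant (Section~\ref{sec:complete}). Consequently, every election has a $\frac23$-perfect committee that provides EJR+ and gives each $\ell$-cohesive group average satisfaction above $\ell-1$.

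Next, we show that every election has a $\frac34$-perfect committee that provides PJR and misses EJR by at most one representative. The constant $\frac34$ is optimal (Section~\ref{sec:almost}).

Finally, we cover the range between $\frac34$ and PR (Section~\ref{sec:as}). For $\beta\le\frac14$ there is always a $(1-\beta)$-perfect PJR committee under which every $\ell$-cohesive group has average satisfaction above $4\beta\ell-8$, and one cannot guarantee more than $4\beta\ell+1$. For each $\alpha<\frac34$, the same construction meets the full demand of EJR for all $\ell$ above a bound that depends on $\alpha$ only. The remaining gap is discussed in Section~\ref{sec:disc}.

\subsection*{Related Work}
Maximizing the maximin support is equivalent to minimizing the largest voter load in the sense of Phragm\'en~\cite{mms}. Brill et al.~\cite{phragmen} show that the leximax version of this rule satisfies PR and PJR, which covers the endpoint $\alpha=1$. Cevallos and Stewart~\cite{cs} prove that the maximin support method is $\frac12$-perfect, and the completion theorem of~\cite{completing} builds on their analysis.\footnote{Section~5.1 of the arXiv version of~\cite{completing} also states an upper bound of $\frac23$. The two values computed in that example are $1.5+\frac1k$ and $2$, whose ratio tends to $\frac34$. We therefore do not rely on that bound, and prove the upper bounds that we need.}

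The constant $\frac34$ is known for {\em coverage}, the number of voters who approve some winner. Elkind et al.~\cite{price} obtain it together with EJR, and Brill and Peters~\cite{completing} obtain it for completions of affordable sets. Coverage is an aggregate quantity, and these results do not bound the support of individual winners.

The optimal average satisfaction guarantee, $\ell-1$, is due to Aziz et al.~\cite{complexity}. Baychkov~\cite{baychkov} attains it with an affordable set, by charging Proportional Approval Voting (PAV) a penalty for each seat; we use his construction. Becker, Greger and Peters~\cite{core} recently proved that the core is never empty (see Remark~\ref{rem:core}).

\section{Preliminaries}\label{sec:prel}
An {\em election} consists of voters $N=\{1,\dots,n\}$, candidates $C$, a ballot $A_i\subseteq C$ for each voter $i$, and a positive integer $k\le|C|$. A {\em committee} is a set of exactly $k$ candidates. We write $q=\frac nk$ and $u_i(W)=|A_i\cap W|$, and let $N(W)$ be the set of voters with $u_i(W)\ge1$; we abbreviate $N(\{c\})$ to $N(c)$. For a positive integer $\ell$, a group $V\subseteq N$ is {\em $\ell$-cohesive} if $|V|\ge\ell q$ and $|\bigcap_{i\in V}A_i|\ge\ell$. Its {\em average satisfaction} with $W$ is $\frac1{|V|}\sum_{i\in V}u_i(W)$.

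\begin{definition}
{\bf Representation axioms~\cite{jr,pjr,robust}}
A set $W\subseteq C$ provides {\em PJR} if $|W\cap\bigcup_{i\in V}A_i|\ge\ell$ for every $\ell$ and every $\ell$-cohesive group $V$. It provides {\em $\ell$-JR} if every $\ell$-cohesive group contains a voter with $u_i(W)\ge\ell$, and {\em EJR} if it provides $\ell$-JR for all $\ell$. It provides {\em EJR+} if for every $\ell$ and every $c\notin W$, each group $V\subseteq N(c)$ with $|V|\ge\ell q$ contains a voter with $u_i(W)\ge\ell$.
\end{definition}

EJR+ implies EJR, which implies PJR.

\smallskip
\noindent{\bf Maximin support\ }
An {\em assignment} is a collection $v=(v_{ic})_{i\in N,c\in C}$ of non-negative reals such that $v_{ic}=0$ for $c\notin A_i$ and $\sum_cv_{ic}\le1$ for all $i$. It gives candidate $c$ a total of $v(c)=\sum_iv_{ic}$ votes. The {\em maximin support} of $W$ is
\begin{equation}\label{eq:hall}
\supp(W)=\max_v\min_{c\in W}v(c)=\min_{\varnothing\ne Y\subseteq W}\frac{|N(Y)|}{|Y|},
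\end{equation}
where the second equality follows from the max-flow min-cut theorem; we set $\supp(\varnothing)=\infty$. A set $W$ is {\em affordable} if $\supp(W)\ge q$. This forces $|W|\le k$. Every committee $W$ satisfies $\supp(W)\le q$, and it provides {\em FPR} if equality holds. When $k$ divides $n$, FPR coincides with PR~\cite{pjr}.

\smallskip
\noindent{\bf Penalized Thiele rules\ }
Fix weights $\gamma_1,\gamma_2,\dots$ with $0\le\gamma_j\le\frac1j$. The {\em penalized $\gamma$-Thiele rule} returns a largest set $W\subseteq C$ among those that maximize
\[
\sum_{i\in N}\sum_{j=1}^{u_i(W)}\gamma_j-q|W|.
\]
For $\gamma_j=\frac1j$ this is the penalized PAV rule of Baychkov~\cite{baychkov}. Deleting or adding one candidate shows that
\begin{equation}\label{eq:thiele}
\sum_{i\in N(c)}\gamma_{u_i(W)}\ge q\quad(c\in W),\qquad
\sum_{i\in N(c)}\gamma_{u_i(W)+1}<q\quad(c\notin W).
\end{equation}
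By the first inequality $W$ is affordable: each voter can split her vote equally over $A_i\cap W$.

\section{Approximately Perfect Representation}\label{sec:apr}
Let $t$ denote the largest maximin support of a committee, so $t\le q$.

\begin{definition}
{\bf $\alpha$-perfect committees}
A committee $X$ is {\em $\alpha$-perfect} if $\supp(X)\ge\alpha t$.
\end{definition}

If an election admits FPR, then its $1$-perfect committees are exactly its FPR committees. We begin with an upper bound. For $\ell=2$, the election below is the one used in~\cite{pjr} to separate PR from EJR.

\begin{proposition}\label{prop:upper}
For every $\ell$ there is an election that admits PR and has an $\ell$-cohesive group, but in which, for every $\beta\ge0$, no voter approves more than $4\beta\ell+1$ members of a $(1-\beta)$-perfect committee.
\end{proposition}
\begin{proof}
Let $k=2\ell$, $n=4\ell$ and $C=\{c_1,\dots,c_k,d_1,\dots,d_\ell\}$. For $i=1,\dots,k$ let $A_i=\{c_i\}$ and $A_{k+i}=\{c_i,d_1,\dots,d_\ell\}$. The last $k$ voters form an $\ell$-cohesive group, and $\{c_1,\dots,c_k\}$ provides PR, so $t=2$. A committee with $s$ of the candidates $d_j$ leaves $s$ voters without an approved winner. Its support is therefore at most $\frac{4\ell-s}{2\ell}=(1-\frac{s}{4\ell})t$. If it is $(1-\beta)$-perfect, then $s\le4\beta\ell$, and each voter approves at most $s+1$ of its members.
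\end{proof}

Our positive results start from an affordable set that satisfies the cohesive groups, and complete it to a committee. The next lemma shows that PJR can then be added at no cost.

\begin{lemma}\label{lem:pjr}
If a committee $X$ contains an affordable set $W$, then some committee $X'\supseteq W$ provides PJR and satisfies $\supp(X')\ge\supp(X)$.
\end{lemma}
\begin{proof}
Suppose that $V$ is $\ell$-cohesive and that $T=X\cap\bigcup_{i\in V}A_i$ has fewer than $\ell$ members. Pick $c\in\bigcap_{i\in V}A_i\setminus X$. Let $U\subseteq X$ satisfy $\supp(U)\ge\tau$, where $0\le\tau\le q$. For every $Y\subseteq U$ the sets $V$ and $N(Y\setminus T)$ are disjoint, so
\[
|N(Y\cup\{c\})|\ge\ell q+\tau|Y\setminus T|\ge\tau(|Y|+1).
\]
By~\eqref{eq:hall}, $\supp(U\cup\{c\})\ge\tau$. Hence $\supp(X\cup\{c\})\ge\supp(X)$, and $W\cup\{c\}$ is affordable. In particular $|W|<k$. Replace a member of $X\setminus W$ by $c$, add $c$ to $W$, and repeat. As $W$ grows in each round, the process stops.
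\end{proof}

If $t=0$, all committees are $1$-perfect and any completion will do. When constructing completions we therefore assume that $t>0$. We fix a committee $O$ with $\supp(O)=t$, and an assignment $x$ that gives exactly $t$ votes to each member of $O$ and none to other candidates.

To complete $W$, we will delete at most $|W\setminus O|$ members of $O\setminus W$ from $W\cup O$. At least $k$ candidates remain, and any surplus can be dropped from outside $W$ without lowering the support. The members of $W$ may take all the votes of deleted candidates, but only a $\beta$ fraction of the votes of the others. The following lemma describes these transfers by a matrix.

\begin{lemma}\label{lem:transfer}
Let $W\subseteq C$, and let $y$ be an assignment with $y(c)=t$ for $c\in W\cap O$ and $y(c)=0$ for $c\notin W$. There is a non-negative matrix $M$, with rows indexed by $W\setminus O$ and columns indexed by a finite set $D$ consisting of $O\setminus W$ and dummy elements, such that:
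\begin{itemize}
\item[(1)] row $w$ sums to $y(w)/t$, and each column sums to at most $1$;
\item[(2)] for each matrix $G$ with $0\le G\le M$ there is an assignment $v$ with
\[
v(w)=t\sum_{c\in D}G_{wc}\ \ (w\in W\setminus O),\qquad
v(c)=t\Big(1-\sum_wG_{wc}\Big)\ \ (c\in O\setminus W),
\]
and $v(c)=t$ for $c\in W\cap O$. Moreover, $v_{iw}\le y_{iw}$ for all $i\in N$ and $w\in W\setminus O$.
\end{itemize}
\end{lemma}
\begin{proof}
Define a flow on $N\cup C$: send $y_{ic}-x_{ic}$ from $c$ to $i$ if this number is positive, and $x_{ic}-y_{ic}$ from $i$ to $c$ otherwise. The net outflow of a candidate is $y(w)$ for $w\in W\setminus O$, is $-t$ on $O\setminus W$, and is zero elsewhere. The net inflow of voter $i$ is $\sum_cy_{ic}-\sum_cx_{ic}$.

Decompose the flow into cycles and paths that lead from net sources to net sinks, and keep only the paths that start in $W\setminus O$. Each of them ends in $O\setminus W$ or at a voter. A path of the first kind belongs to the column of its endpoint. Split each path of the second kind into copies of value at most $t$, and create a dummy column for each copy. Let $tM_{wc}$ be the total value of the paths from $w$ that belong to column $c$. Then (1) holds.

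Given $G$, scale these paths by $G_{wc}/M_{wc}$. Obtain $v$ from $x$ by adding the resulting flow on arcs $(c,i)$ and subtracting it on arcs $(i,c)$. Each $v_{ic}$ lies between $x_{ic}$ and $y_{ic}$. The total of voter $i$ grows only by the value of the paths ending at $i$, so it is at most $\max\{\sum_cx_{ic},\sum_cy_{ic}\}\le1$. The total of each candidate changes by its net outflow, which gives (2).
\end{proof}

\section{Extended Justified Representation}
In this section we first keep EJR intact, and then relax it by one representative.

\subsection{Completing Affordable Sets}\label{sec:complete}
The candidates to delete will be chosen by the following lemma on weighted directed graphs. Its proof uses an extremal argument in the spirit of Lov\'asz~\cite{lovasz}. Such arguments need the interaction between two vertices to be symmetric. We achieve this by weighting the vertices with the ratings that Zermelo~\cite{zermelo} introduced for tournaments.

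\begin{lemma}\label{lem:graph}
Let $D$ be a finite set, and let $\lambda_{cd}\ge0$ for distinct $c,d\in D$. Put $h_c=\sum_{d\ne c}\lambda_{cd}$ and $a_{cd}=\lambda_{cd}+\lambda_{dc}$. There are a set $Z\subseteq D$ and numbers $\theta_{cd}\ge0$ with $\theta_{cd}+\theta_{dc}=1$ such that $|D\setminus Z|\le\sum_ch_c$ and
\begin{equation}\label{eq:load}
h_c+\sum_{d\in Z\setminus\{c\}}a_{cd}\theta_{cd}\le1\qquad\text{for all }c\in Z.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that all $\lambda_{cd}$ are positive. Otherwise, add $\varepsilon$ to each of them, and let $\varepsilon\to0$ along a sequence on which $Z$ is constant and $\theta$ converges.

The function $\xi\mapsto\sum_{c\ne d}\lambda_{cd}\ln(1+e^{\xi_d-\xi_c})$ on $\mathbb R^D$ depends only on differences of coordinates, and tends to infinity with the largest difference. It therefore has a minimizer $\xi$. Set $\omega_c=e^{\xi_c}$ and $\theta_{cd}=\omega_d/(\omega_c+\omega_d)$. The derivative with respect to $\xi_c$ vanishes, so $\sum_d\lambda_{cd}\theta_{cd}=\sum_d\lambda_{dc}\theta_{dc}$. Equivalently,
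\begin{equation}\label{eq:zermelo}
h_c=\sum_{d\ne c}a_{cd}\theta_{dc}\qquad\text{for all }c\in D.
\end{equation}
Now choose $Z$ to maximize
\[
\Psi(Z)=\sum_{c\in Z}\omega_c(1-h_c)-\sum_{\{c,d\}\subseteq Z}a_{cd}\frac{\omega_c\omega_d}{\omega_c+\omega_d},
\]
where the second sum is over unordered pairs of distinct elements. For every $c\in D$,
\[
\Psi(Z\cup\{c\})-\Psi(Z\setminus\{c\})=\omega_c\Big(1-h_c-\sum_{d\in Z\setminus\{c\}}a_{cd}\theta_{cd}\Big).
\]
For $c\in Z$ this is non-negative, which is~\eqref{eq:load}. For $c\notin Z$ it is non-positive. Dividing by $\omega_c$, summing over $c\notin Z$, and applying~\eqref{eq:zermelo} to each $d\in Z$, we get
\[
|D\setminus Z|\le\sum_{c\notin Z}h_c+\sum_{d\in Z}\sum_{c\notin Z}a_{cd}\theta_{cd}\le\sum_{c\notin Z}h_c+\sum_{d\in Z}h_d.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:complete}
Every affordable set is contained in a $\frac23$-perfect committee.
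\end{theorem}
\begin{proof}
Let $W$ be affordable. As $t\le q$, we can apply Lemma~\ref{lem:transfer} to an assignment that gives exactly $t$ votes to each member of $W$. All rows of $M$ then sum to $1$. It suffices to find a set $B\subseteq D$ with $|B|\le|W\setminus O|$, and a matrix $0\le G\le M$ whose rows sum to $\frac23$ and whose columns outside $B$ sum to at most $\frac13$. Indeed, $W\cup(O\setminus B)$ then has at least $k$ members and support at least $\frac23t$.

Call a row {\em heavy} if it has an entry of at least $\frac23$, and {\em light} otherwise. For each heavy row $w$, choose such an entry $M_{wc}$, put $c$ into a set $B_0$, and let $G_w=\frac23\one_c$, where $\one_c$ is the unit vector of column $c$.

A light row lies in the polytope $\{z\in[0,\frac23]^D:\sum_cz_c=1\}$. A vertex of this polytope has at most one coordinate outside $\{0,\frac23\}$, so it equals $\frac23\one_c+\frac13\one_d$ for some $c\ne d$. Thus each light row is a convex combination
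\[
M_w=\sum_{c\ne d}\lambda^w_{cd}\big(\tfrac23\one_c+\tfrac13\one_d\big).
\]
Apply Lemma~\ref{lem:graph} to $\lambda_{cd}=\sum_{w\text{ light}}\lambda^w_{cd}$, and let $B=B_0\cup(D\setminus Z)$. As $\sum_ch_c$ is the number of light rows, we have $|B|\le|W\setminus O|$. Define
\[
g^{cd}=\tfrac13\one_c+\tfrac13\cdot
\begin{cases}
\one_c&\text{if }c\notin Z,\\
\one_d&\text{if }c\in Z,\ d\notin Z,\\
\theta_{cd}\one_c+\theta_{dc}\one_d&\text{if }c,d\in Z,
\end{cases}
\]
and let $G_w=\sum_{c\ne d}\lambda^w_{cd}g^{cd}$ for each light row $w$. Each vector $g^{cd}$ sums to $\frac23$ and is at most $\frac23\one_c+\frac13\one_d$. Hence $G_w$ sums to $\frac23$ and $G_w\le M_w$. For $c\notin B$, column $c$ of $G$ sums to one third of the left-hand side of~\eqref{eq:load}, and so to at most $\frac13$.
\end{proof}

The constant in Theorem~\ref{thm:complete} cannot be increased, even for elections that admit PR.

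\begin{example}\label{ex:tight}
Let $k\ge3$, $n=k^2$ and $C=\{w_1,\dots,w_{k-1},c_1,\dots,c_k\}$. Divide the first $k(k-1)$ voters into $k-1$ consecutive blocks of size $k$, and let block $j$ approve $w_j$. Divide the same voters into $k$ consecutive blocks of size $k-1$, and let block $j$ approve $c_j$. The $j$-th of the remaining $k$ voters approves $c_j$ only.

Then $\{c_1,\dots,c_k\}$ provides PR, so $t=q=k$, and $W=\{w_1,\dots,w_{k-1}\}$ is affordable. A committee that contains $W$ also contains some $c_j$. The block of $c_j$ is covered by the blocks of two members of $W$, and these three candidates are approved by $2k+1$ voters in total. The support of the committee is thus at most $(\frac23+\frac1{3k})t$.
\end{example}

\begin{corollary}\label{cor:ejr}
Every election has a $\frac23$-perfect committee that provides EJR+ and under which, for every $\ell$, every $\ell$-cohesive group has average satisfaction greater than $\ell-1$.
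\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:complete} to the output $W$ of penalized PAV. Both properties pass to supersets, so it suffices to recall from~\cite{baychkov} why $W$ has them. Let $c\notin W$, $V\subseteq N(c)$ and $|V|\ge\ell q$. By~\eqref{eq:thiele}, the average of $1/(u_i(W)+1)$ over $V$ is less than $1/\ell$. By convexity the average of $u_i(W)$ exceeds $\ell-1$, and so some $u_i(W)$ is at least $\ell$. An $\ell$-cohesive group either is of this form or has all of its common candidates in $W$.
\end{proof}

\begin{remark}\label{rem:core}
A set $W$ is {\em core stable} if there are no $T\subseteq C$ and non-empty $V\subseteq N$ with $|V|\ge q|T|$ and $u_i(T)>u_i(W)$ for all $i\in V$. This property also passes to supersets. Baychkov~\cite[Section~2]{baychkov} reports concurrent work that modifies the rule of~\cite{core} to obtain an affordable core stable set in every election. Given that result, which we use nowhere else, Theorem~\ref{thm:complete} yields a $\frac23$-perfect committee in the core.
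\end{remark}

\subsection{Giving Up One Representative}\label{sec:almost}
Example~\ref{ex:tight} shows that to go beyond $\frac23$ we must choose the affordable set with care. A small relaxation of EJR leaves enough room to meet the bound of Proposition~\ref{prop:upper}.

\begin{definition}
{\bf Almost EJR}
A set $W$ provides {\em almost EJR} if, for every $\ell$, every $\ell$-cohesive group contains a voter with $u_i(W)\ge\ell-1$.
\end{definition}

\begin{theorem}\label{thm:almost}
Every election has a $\frac34$-perfect committee that provides PJR and almost EJR. For every $\alpha>\frac34$ there is an election that admits PR and in which no $\alpha$-perfect committee provides almost EJR.
\end{theorem}
\begin{proof}
The second claim follows from Proposition~\ref{prop:upper}, since $4(1-\alpha)\ell+1<\ell-1$ for large $\ell$.

For the first claim we follow the greedy procedure of Bredereck et al.~\cite{greedy}, but give each group one seat fewer. In round $a=1,2,\dots$, choose an $\ell_a$-cohesive group $V_a$ among the remaining voters, with $\ell_a$ as large as possible. Choose $\ell_a-1$ of its common candidates, let $T_a$ consist of those not yet in $W$, add $T_a$ to $W$, and remove $V_a$. Stop when no cohesive group remains. Every $\ell$-cohesive group meets some $V_a$, and for the first such $a$ we have $\ell_a\ge\ell$. Thus $W$ provides almost EJR. It is affordable, as $V_a$ can give $q$ votes to each member of $T_a$. By Lemma~\ref{lem:pjr}, it remains to find a $\frac34$-perfect committee that contains $W$.

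\smallskip
{\em Reduction to a matrix.} Let $p_a=|T_a\setminus O|$. Let $V_a$ give $t$ votes to each member of $T_a\cap O$ and, if $p_a\ge1$, a total of $(p_a+1)t$ votes to $T_a\setminus O$. This uses at most $\ell_at\le|V_a|$ votes. Apply Lemma~\ref{lem:transfer} to this assignment. For $p_a\ge1$, let $m_a$ be the sum of the rows of $M$ indexed by $T_a\setminus O$. Its entries are at most $1$ and sum to $p_a+1$.

We will find a set $B\subseteq D$ with $|B|\le\sum_ap_a=|W\setminus O|$ and vectors $0\le g_a\le m_a$ with
\begin{equation}\label{eq:goal}
\sum_cg_{ac}\ge\tfrac34p_a\ \text{ for all }a,\qquad\sum_ag_{ac}\le\tfrac14\ \text{ for all }c\notin B.
\end{equation}
This suffices. Indeed, we can split each $g_a$ among its rows to obtain a matrix $G\le M$. Lemma~\ref{lem:transfer} then gives $T_a\setminus O$ at least $\frac34p_at$ votes, all from $V_a$. These voters approve all of $T_a$, so the votes can be shared equally. Hence $W\cup(O\setminus B)$ has support at least $\frac34t$.

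\smallskip
{\em Large entries.} While $p_a\ge1$ and $m_{ac}\ge\frac34$ for some $a$ and $c$, put $c$ into $B$, set this entry aside as a contribution to $g_a$, replace it by zero in $m_a$, and decrease $p_a$ by one. Each step uses one element of $B$ to meet the demand of one seat, and preserves the inequality $\sum_cm_{ac}\ge p_a+1$. Discard rows with $p_a=0$. It is now enough to achieve~\eqref{eq:goal} for the remaining rows, whose entries are below $\frac34$, using at most $\sum_ap_a$ further columns.

\smallskip
{\em Small entries.} Let $s_a=\lceil p_a/2\rceil$. We claim that
\[
\sum_c\min\Big\{1,\frac{2s_a}{p_a}m_{ac}\Big\}\ge2s_a+1.
\]
If $p_a$ is even, the sum is at least $p_a+1$. If $p_a\ge3$ is odd, then $2s_a/p_a\le\frac43$, so no term is truncated and the sum is at least $(p_a+1)^2/p_a\ge p_a+2$. If $p_a=1$, then either three terms equal $1$, or at most two terms are truncated, each by less than $\frac12$, and the sum is at least $4-1=3$. This proves the claim.

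A vector in $[0,1]^D$ with integer sum is a convex combination of $0/1$ vectors with the same sum. So there is a random set $S_a\subseteq D$ of size $2s_a+1$ such that $\frac{p_a}{2s_a}\Pr[c\in S_a]\le m_{ac}$ for all $c$. Put $\kappa_a=\frac{p_a}{4s_a(s_a+1)}$, and choose $Z\subseteq D$ to maximize
\[
\frac{|Z|}4-\sum_a\kappa_a\,\E\binom{|S_a\cap Z|}2.
\]
Add $D\setminus Z$ to $B$. Write $J_a=|S_a\cap Z|$, let $I_{ac}$ be the indicator of $c\in S_a$, and set
\[
g_{ac}=\kappa_a\E[I_{ac}(J_a-1)]\ \ (c\in Z),\qquad g_{ac}=\frac{p_a}{2s_a}\E[I_{ac}]\ \ (c\notin Z).
\]
As $\kappa_a(J_a-1)\le\frac{p_a}{2s_a}$, we have $0\le g_a\le m_a$. Deleting $c\in Z$ does not increase the objective, so $\sum_ag_{ac}\le\frac14$. Neither does adding $c\notin Z$, so $\frac14\le\sum_a\kappa_a\E[I_{ac}J_a]$. Summing over $c\notin Z$ gives
\[
|D\setminus Z|\le4\sum_a\kappa_a\E[(2s_a+1-J_a)J_a]\le4\sum_a\kappa_as_a(s_a+1)=\sum_ap_a.
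\]
Finally, omitting the index $a$,
\[
\frac1p\sum_cg_c=\E\Big[\frac{2s+1-J}{2s}+\frac{J(J-1)}{4s(s+1)}\Big]
=\frac34+\E\Big[\frac{(J-s-1)(J-s-2)}{4s(s+1)}\Big]\ge\frac34,
\]
because a product of two consecutive integers is non-negative.
\end{proof}

\section{Average Satisfaction}\label{sec:as}
We now turn to the remaining values of $\alpha$, and show that Proposition~\ref{prop:upper} is tight up to an additive constant, even for average satisfaction. Define
\[
\varphi(z)=z-2z^2\ \text{ for }0\le z\le\tfrac14,\qquad\varphi(z)=\tfrac18\ \text{ for }z\ge\tfrac14.
\]
This function is concave, $\varphi(z)\le z$, and $\varphi(\frac1j)\ge\frac1{j+7}$ for every positive integer $j$. We will repeatedly use the inequality $1-\beta\le\frac1{4\beta}$.

In the next lemma, the parameters $\sigma_w$ and $r_w$ account for candidates in $W\cap O$. The main case is $\sigma_w=1$ and $r_w=0$.

\begin{lemma}\label{lem:spread}
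Let $0<\beta\le\frac13$. Let $m$ be a non-negative matrix with column set $D$, and suppose that each row $w$ comes with numbers $\sigma_w\ge0$ and $0\le r_w<1-\beta$ such that
\[
r_w+\sum_{c\in D}\varphi(m_{wc})\ge\frac1{4\beta}.
\]
Then there are a set $B\subseteq D$ with $|B|\le\sum_w\sigma_w(1-r_w)$ and a matrix $0\le g\le m$ with
\[
r_w+\sum_cg_{wc}\ge1-\beta\ \text{ for all }w,\qquad\sum_w\sigma_wg_{wc}\le\beta\ \text{ for all }c\notin B.
\]
\end{lemma}
\begin{proof}
Truncating the entries at $\frac14$ preserves the hypothesis, so assume that they are at most $\frac14$. We omit the index $w$ when considering a single row. Let $m(S)=\sum_{c\in S}m_c$, $\mu=m(D)$ and $\nu=\sum_cm_c^2$. The hypothesis says that $\mu-2\nu\ge\frac1{4\beta}-r>0$. Put
\[
L=1+\frac\nu\mu,\qquad\kappa=\frac{4\beta(1-r)}{L^2}.
\]
Since $L^{-2}\ge1-2\nu/\mu$, we have
\begin{equation}\label{eq:kappa}
\kappa\mu\ge(1-r)(1-4\beta r).
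\end{equation}
For $S\subseteq D$ define
\[
Q(S)=\kappa\Big(L\,m(S)-\tfrac12m(S)^2-\tfrac12\sum_{c\in S}m_c^2\Big),\qquad\bar Q(S)=\max_{S'\subseteq S}Q(S').
\]
For $c\in S$ we have
\begin{equation}\label{eq:marginal}
Q(S)-Q(S\setminus\{c\})=\kappa m_c(L-m(S)).
\end{equation}
Choose $B$ to maximize $\sum_w\sigma_w\bar Q_w(B)-\beta|B|$.

We first bound $|B|$. Fix a row, and let $S\subseteq B$ attain $\bar Q(B)$. The difference $\bar Q(B)-\bar Q(B\setminus\{c\})$ is zero for $c\in B\setminus S$, and at most~\eqref{eq:marginal} for $c\in S$. These differences therefore sum to at most $\kappa m(S)(L-m(S))\le\kappa L^2/4=\beta(1-r)$. By the choice of $B$, for each $c\in B$ their $\sigma$-weighted sum over the rows is at least $\beta$. Hence $|B|\le\sum_w\sigma_w(1-r_w)$.

Let $g_c=m_c$ for $c\in B$, and $g_c=\min\{m_c,\bar Q(B\cup\{c\})-\bar Q(B)\}$ for $c\notin B$. Then $0\le g\le m$, and the bound on the columns follows from the choice of $B$.

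It remains to bound the rows. Let $R=m(B)$. We may assume that $r+R<1-\beta$, as otherwise we are done. Then $R<L$, so~\eqref{eq:marginal} gives $\bar Q(B)=Q(B)$, and
\[
g_c\ge\min\{m_c,\ \kappa m_c(L-R-m_c)\}\qquad\text{for }c\notin B.
\]
Suppose that $\kappa(L-R)\ge1$. As $\kappa\le2$, we have $g_c\ge m_c-\kappa m_c^2\ge\varphi(m_c)$ for all $c$, and so $r+\sum_cg_c\ge\frac1{4\beta}\ge1-\beta$. Otherwise the minimum is attained by its second term, and
\[
\sum_{c\notin B}g_c\ge\kappa\big((\mu-R)(L-R)-\nu\big)=\kappa\mu(1-R)-\kappa R(L-R).
\]
Put $z=R/L\le R$ and $h=r+z$, so that $h<1-\beta$ and $4\beta h\le1$. By~\eqref{eq:kappa},
\begin{align*}
r+\sum_cg_c&\ge r+R+(1-r)(1-4\beta r)(1-R)-4\beta(1-r)z(1-z)\\
&\ge h+(1-r)(1-z)(1-4\beta h)\\
&\ge h+(1-h)(1-4\beta h)=1-4\beta h(1-h)\ge1-\beta.
\end{align*}
In the second line we replaced $R$ by $z$, which is valid because $(1-r)(1-4\beta r)\le1$.
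\end{proof}

\begin{theorem}\label{thm:tradeoff}
For every election and every $\beta\in[0,\frac13]$ there is a $(1-\beta)$-perfect committee that provides PJR and has the following properties.
\begin{itemize}
\item[(1)] If $\beta\le\frac14$, then for every $\ell$, every $\ell$-cohesive group has average satisfaction greater than $4\beta\ell-8$.
\item[(2)] If $\beta>\frac14$, then the committee provides $\ell$-JR for all $\ell\ge\frac7{4\beta-1}$.
\end{itemize}
\end{theorem}
\begin{proof}
For $\beta=0$, apply Lemma~\ref{lem:pjr} with $X=O$ and $W=\varnothing$. For $\beta>0$, let $W$ be the output of the penalized Thiele rule with weights
\[
\gamma_j=\min\Big\{\frac1j,\frac{4\beta}{j+7}\Big\},
\]
and write $u_i=u_i(W)$.

Consider an $\ell$-cohesive group $V$. If all its common candidates lie in $W$, then $u_i\ge\ell$ throughout $V$. Otherwise, by~\eqref{eq:thiele}, the average of $\gamma_{u_i+1}$ over $V$ is less than $1/\ell$. If $\beta\le\frac14$, then $\gamma_{u_i+1}=4\beta/(u_i+8)$, and by convexity the average of $u_i$ exceeds $4\beta\ell-8$. If $\beta>\frac14$, then some $i\in V$ satisfies $u_i>\min\{\ell-1,4\beta\ell-8\}$, and this minimum is $\ell-1$ when $(4\beta-1)\ell\ge7$. So (1) and (2) hold for every committee that contains $W$. By Lemma~\ref{lem:pjr}, it remains to find such a committee that is $(1-\beta)$-perfect.

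Distribute the votes that $x$ leaves unused among dummy columns, at most $t$ to each. This gives a set $D\supseteq O$ with $\sum_{c\in D}x_{ic}=1$ for each voter $i$ and $\sum_ix_{ic}\le t$ for each $c\in D$. For $w\in W$ and $c\in D$ let
\[
m_{wc}=\sum_{i\in N(w)}\frac{x_{ic}}{t\,u_i}.
\]
Each column of $m$ sums to at most $1$. For any matrix $0\le G\le m$ we can move $tG_{wc}$ votes from $c$ to $w$, for all pairs at once: each $i\in N(w)$ moves the fraction $G_{wc}/m_{wc}$ of the amount $x_{ic}/u_i$. As $\varphi$ is concave and $\varphi(0)=0$, Jensen's inequality in each column and~\eqref{eq:thiele} give
\begin{equation}\label{eq:spread}
\sum_{c\in D}\varphi(m_{wc})\ge\frac1t\sum_{i\in N(w)}\varphi\Big(\frac1{u_i}\Big)\ge\frac1t\sum_{i\in N(w)}\frac{\gamma_{u_i}}{4\beta}\ge\frac{q}{4\beta t}\ge\frac1{4\beta}.
\end{equation}

Let $K=W\cap O$. Its members cannot be deleted, but they can give votes away and make up the loss from their own rows. For $w\in W$ let $r_w=\min\{1-\beta,\sum_{c\in K}m_{wc}\}$, and choose numbers $g_{wc}\in[0,m_{wc}]$, $c\in K$, that sum to $r_w$. There is a vector $\sigma\in[0,1]^W$ with
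\[
\sigma_w=1\ \ (w\in W\setminus O),\qquad\sigma_c=\sum_{w\in W}\sigma_wg_{wc}\ \ (c\in K),
\]
because the right-hand sides define a continuous map of $[0,1]^W$ to itself, which has a fixed point. It satisfies
\[
\sum_{w\in W}\sigma_w(1-r_w)=\sum_{w\in W}\sigma_w-\sum_{c\in K}\sigma_c=|W\setminus O|.
\]
Apply Lemma~\ref{lem:spread} to the columns $D\setminus K$ and the rows with $r_w<1-\beta$. Its hypothesis follows from~\eqref{eq:spread} and $\varphi(z)\le z$. We obtain a set $B\subseteq D\setminus K$ with $|B|\le|W\setminus O|$, and the entries $g_{wc}$, $c\notin K$, of these rows. In the other rows, set these entries to zero.

Now move votes according to $G_{wc}=\sigma_wg_{wc}$. Each $w\in W$ receives at least $\sigma_w(1-\beta)t$ votes, and each $w\in K$ also retains $(1-\sigma_w)t$ votes. Each candidate in $O\setminus(K\cup B)$ retains at least $(1-\beta)t$ votes. Thus $W\cup(O\setminus B)$ has at least $k$ members and support at least $(1-\beta)t$.
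\end{proof}

\section{Discussion}\label{sec:disc}
The conflict between perfect representation and the claims of cohesive groups turns out to be governed by a linear exchange rate. Giving up a fraction $\beta\le\frac14$ of the optimal support allows us to give every cohesive group, up to an additive constant, a fraction $4\beta$ of the representatives it deserves, and no more can be promised. PJR can be maintained throughout this range.

Our results stop short of one natural statement: that every election has a $\frac34$-perfect committee that provides EJR. We have neither proved nor refuted it. Corollary~\ref{cor:ejr} and Proposition~\ref{prop:upper} place the best constant between $\frac23$ and $\frac34$. Theorem~\ref{thm:almost} and part~(2) of Theorem~\ref{thm:tradeoff} lead us to conjecture that it is $\frac34$. By Example~\ref{ex:tight}, a proof cannot proceed by completing an arbitrary affordable set.

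Our guarantees concern existence, and the constructions start from an optimal committee $O$. Some such limitation is unavoidable. Feige's reduction~\cite{feige} shows that it is NP-hard to distinguish set systems in which $k$ sets of equal size partition the ground set from those in which any $k$ sets cover at most a $1-\frac1e+\varepsilon$ fraction of it. So, unless P\,=\,NP, no polynomial-time rule is $\alpha$-perfect for a constant $\alpha>1-\frac1e$, and $\frac23$ exceeds this threshold. It would be interesting to know whether an efficient rule can improve on $\frac12$.

\end{document}
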